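# Delegating to Multiple Agents under Arbitrary Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal who cannot use money must select a feasible set of solutions from those found by $n$ independent agents. Each agent values only his own selected solutions and may hide any of them. We determine the worst-case cost of this delegation for any number of agents and any downward-closed constraint. Suppose the principal knows the agents' utility functions. For every objective, some Bayesian incentive compatible mechanism earns at least the first best of a uniformly random half of the agents. She therefore obtains $1/2$ of the first best for every subadditive objective, and this is tight even for many identical agents. We also prove a Bulow-Klemperer-style theorem: recruiting one duplicate of each agent matches the *entire* first best, and no smaller number of recruits suffices in general. When utilities are unknown and solutions are drawn independently, a sequential mechanism obtains $1/5-\varepsilon$ of the first best in every equilibrium. Finally, we give prior-independent mechanisms with constant guarantees that need no symmetry among the agents.

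## 1 Introduction

An organization rarely generates the options among which it decides. A principal (she) relies on agents (each of them he) to find solutions, and an agent will keep quiet about a solution if revealing it would displace one that he likes better.

Consider an agency that funds a portfolio of projects from several laboratories. The portfolio must respect a budget, a schedule for shared equipment, and limits on overlapping topics. Each laboratory knows which projects it could carry out, and it ranks them differently from the agency. The agency cannot pay for information. It can only commit to a rule that turns proposals into a portfolio. How much of the best portfolio can such a rule recover?

The theory of delegation goes back to Holmström (1984). Kleinberg and Kleinberg (2018) showed that a principal who selects one solution from one agent can secure half of the first best. Their result has been extended in two directions. Hajiaghayi, Rezaei and Shin (2023) introduced *multiple agents*, with one solution to be selected. Banihashem et al. (2025) and Abdi et al. (2026b) allowed *arbitrary downward-closed constraints*, with one agent.

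The agency faces both complications, and neither line of argument covers it. A single agent can be handed a menu of complete portfolios, but with several agents nobody holds a complete portfolio. Committing to the agents one at a time runs into the lower bounds for downward-closed prophet inequalities (Rubinstein, 2016). To our knowledge, no constant guarantee was known for the combined problem. We prove the following.

1. With known utilities, the optimal guarantee is exactly $1/2$, for any number of agents, downward-closed constraints and subadditive objectives. The solutions of an agent may be arbitrarily correlated, and only the selected solutions need to be examined.
2. For every objective, $2n$ strategic agents are worth at least as much as $n$ agents who reveal everything. This fails for $2n-1$.
3. With unknown utilities, a constant fraction of the first best is attainable in every equilibrium.
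4. Constant guarantees survive when the principal has no prior.

Section 2 gives an overview and Section 3 discusses related work. Section 4 defines the model. Sections 5 and 6 treat known and unknown utilities, respectively. The proofs are in Appendix A.

## 2 Overview of results

Agent $i$ privately observes a random set $A_i$ of solutions, independently of the other agents. Let $f(P)$ be the principal's utility for the best feasible subset of $P$. The benchmark is $\mathrm{OPT}=\mathbb E f(A_1\cup\dots\cup A_n)$.

### 2.1 Contributions and techniques

**Known utilities.** The main result puts no condition on the objective.

**Informal Statement of Theorems 5.1 and 5.2.** *Some truthful Bayesian mechanism earns at least the first best of a uniformly random half of the agents. For subadditive $f$ this is at least $\mathrm{OPT}/2$, and the constant is tight.*

For one agent there is a simple lottery, which follows an idea of Guo and Shmaya (2023). Half of the time the principal takes her best option, and she uses the other half to compensate the agent with his favorite. The difficulty with many agents is that their compensations may be mutually infeasible.

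We handle this in the dual. Dualizing the incentive constraints adds one correction term per agent to the objective. We introduce these terms one at a time. At each step everything else is summarized by a single function of the current agent's bundle, and the one-agent lottery certifies that the step loses nothing.

**Informal Statement of Theorem 5.6.** *With an independent duplicate of every agent, some truthful Bayesian mechanism earns at least $\mathrm{OPT}$.*

The same argument applies, now with an inequality that compares the maximum of two corrected values to one uncorrected value.

**Unknown utilities.** Here compensation cannot be calibrated, so we use a different mechanism.

**Informal Statement of Theorem 6.3.** *If solutions are drawn independently and $f$ is subadditive, a mechanism that ignores the agents' utilities earns $(1-\varepsilon)\mathrm{OPT}/5$ in every equilibrium.*

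The mechanism collects proposals sequentially but selects only at the end. To analyze it, we distribute all solutions among five copies of the mechanism so that no copy gains in expectation.

Table 1 includes our prior-independent results as well.

| Utilities | Prior used | Instances | Fraction of OPT | Solution concept |
|---|---|---|---|---|
| known | yes | subadditive | $1/2$, tight (Thms 5.1, 5.2) | truthful equilibrium |
| known | yes | all, with duplicates | $1$ (Thm 5.6) | truthful equilibrium |
| known | no | additive, matroid | $1/2$, tight (Thm 5.8) | dominant strategies |
| unknown | yes | subadditive, independent draws | $1/5-\varepsilon$ (Thm 6.3) | every equilibrium |
| unknown | no | as above, bounded, $n\ge2$ | $1/10-\varepsilon$ (Thm 6.5) | every perfect Bayesian equilibrium |

*Table 1. Summary of results.*

## 3 Related work

Hajiaghayi, Rezaei and Shin (2023) prove the tight factor $1/2$ for a single choice among several agents with independent solutions. They also explain why the usual Bulow-Klemperer argument does not work in their model. Their impossibility results for prior-independent mechanisms are derived by analyzing single-proposal mechanisms. Theorems 5.8 and 6.5 show that these conclusions do not extend to mechanisms with lotteries. Bechtel and Dughmi (2024) show that the single-choice guarantee tends to one as the number of symmetric agents grows. By Theorem 5.2, this fails under general constraints.

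For one agent and an additive objective, Bechtel and Dughmi (2021) obtain constant factors for several constraint families. Abdi et al. (2026a) obtain the optimal $1/2$ for matroids. For downward-closed constraints, Banihashem et al. (2025) obtain $0.1098$ and Abdi et al. (2026b) obtain $29/70\approx0.414$. These mechanisms are deterministic and do not use the agent's utilities, and for one additive agent $29/70$ is better than our Theorem 6.3. Abdi et al. (2026b) also show that no rule that randomly accepts or rejects one proposed set can guarantee more than $0.48105$, even with known utilities. Theorem 5.1 passes this barrier because it randomizes among different sets.

Project choice with hidden projects is studied by Armstrong and Vickers (2010), Guo and Shmaya (2023), and Gan and Li (2026). Guo and Shmaya promise a single agent the best payoff he could get by proposing one project alone, and they deliver it by a lottery over two projects. Our Lemma 5.5 uses a rule of this form, and the case $n=1$ of Theorem 5.1 is essentially their idea. Dughmi and Ghosh (2010) and Cembrano et al. (2026) study strategyproof selection with hidden items under specific packing constraints.

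Lagrangian duality is a standard tool in Bayesian mechanism design (Cai, Devanur and Weinberg, 2016). Liu et al. (2026) and Bergemann et al. (2026) prove that trade with money attains half of the first best by bounding every dual solution, and our proofs have the same outer structure. Comparisons with an enlarged market originate with Bulow and Klemperer (1996). Hartline and Roughgarden (2009) use duplicates, and Babaioff, Goldner and Gonczarowski (2020) use the first best as the benchmark.

## 4 Problem setup

**Multi-agent delegation.** Agent $i\in[n]$ has a finite set $\Omega_i$ of potential solutions. These sets are disjoint, and their union is $\Omega$. His *type* is a random set $A_i\subseteq\Omega_i$ with distribution $\mu_i$ and support $\mathcal T_i$. Types are independent across agents and privately observed. We write $A=\bigcup_iA_i$, $A_T=\bigcup_{i\in T}A_i$ and $A_{-i}=A\setminus A_i$.

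The principal selects an outcome $S$ from a family $\mathcal F\subseteq2^\Omega$ with $\emptyset\in\mathcal F$. Her utility is $x(S)\ge0$, with $x(\emptyset)=0$. Agent $i$ receives $y_i(S_i)\ge0$, where $S_i=S\cap\Omega_i$ is his *bundle* and $y_i(\emptyset)=0$. The function $y_i$ need not be additive or monotone. All players maximize expected utility. Define
$$f(P)=\max\{x(S):S\in\mathcal F,\ S\subseteq P\},\qquad \mathrm{OPT}=\mathbb E f(A).$$

A solution's description includes its realized values, so random values with finite support are covered. The model of Hajiaghayi, Rezaei and Shin corresponds to $\mathcal F=\{S:|S|\le1\}$.

**Definition 4.1 (Subadditive instance).** An instance is *subadditive* if $f(P\cup Q)\le f(P)+f(Q)$ for all $P,Q$. This holds whenever $\mathcal F$ is downward-closed and $x$ is subadditive, and in particular when $\mathcal F$ is downward-closed and $x$ is additive.

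**Examination.** An agent can always behave as if he did not have a solution. We consider two limits on what he can claim to have.

- Under *outcome examination*, he may claim anything. If the bundle selected for him is not contained in $A_i$, it is cancelled and he receives zero.
- Under *proposal examination*, he can only submit subsets of $A_i$.

The first allows more deviations, so positive results for it also hold for the second.

**Information structure.** Utilities are *known* if the principal knows the functions $y_i$, though not the types. A mechanism is *Bayesian* if it may depend on the distributions $\mu_i$, and *prior-independent* otherwise.

### 4.1 Further preliminaries

A direct mechanism asks each agent for a type in $\mathcal T_i$ and selects a random feasible subset of the reported solutions. Let $\ell_i(B,R)$ be the probability that agent $i$ is assigned the bundle $R\subseteq B$ when he reports $B$ and the others are truthful.

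**Definition 4.2 (Truthful rule).** A *rule* for agent $i$ is any array $\ell(B,R)\ge0$ indexed by $B\in\mathcal T_i$ and $R\subseteq B$. Its rows need not sum to one. It is *truthful* if, for all $B,C\in\mathcal T_i$,
$$\sum_{R\subseteq B}\ell(B,R)\,y_i(R)\ \ge\ \sum_{R\subseteq B\cap C}\ell(C,R)\,y_i(R).\tag{1}$$
A direct mechanism is *Bayesian incentive compatible* (BIC) if every $\ell_i$ is truthful.

Inequality (1) says that type $B$ does not gain by reporting $C$ under outcome examination.

## 5 Known utilities

All mechanisms in this section work under outcome examination.

### 5.1 Bayesian mechanism

**Theorem 5.1.** *Let $T$ be a uniformly random subset of $[n]$, independent of the types. In every instance, some BIC mechanism earns at least $\mathbb E f(A_T)$. In a subadditive instance, it earns at least $\mathrm{OPT}/2$.*

The constant cannot be improved, however many identical agents compete.

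**Theorem 5.2.** *For every $\varepsilon>0$ and $N\ge1$, there is a model with identical agents, additive utilities, and a downward-closed constraint that treats all agents alike, in which:*

1. *the first best with $n\le N$ agents is at least $(2-\varepsilon)n$;*
2. *every mechanism with $m$ agents earns at most $(1+\varepsilon)m$ in every Bayesian Nash equilibrium, even under proposal examination.*

Theorem 5.1 rests on two lemmas. The first is a form of linear programming duality.

**Definition 5.3 (Correction).** A *correction* for agent $i$ is a real array $w(B,R)$, indexed like a rule, such that $w(B,\emptyset)=0$ and
$$\mathbb E_{B\sim\mu_i}\sum_{R\subseteq B}\ell(B,R)\,w(B,R)\ge0\quad\text{for every truthful rule }\ell.$$

**Lemma 5.4.** *There are corrections $w_1,\dots,w_n$ such that the optimal BIC mechanism earns exactly*
$$\mathbb E\max_{S\in\mathcal F,\ S\subseteq A}\Big[x(S)+\sum_iw_i(A_i,S_i)\Big].$$

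The second lemma limits the harm that one correction can do. Fix an agent $i$, a correction $w$, and any $g:2^{\Omega_i}\to\mathbb R\cup\{-\infty\}$ with $g(\emptyset)$ finite. Define
$$G(B)=\max_{R\subseteq B}g(R),\qquad V(B)=\max_{R\subseteq B}\,[g(R)+w(B,R)].\tag{2}$$
Both are finite and at least $g(\emptyset)$.

**Lemma 5.5.** *Let $a:\mathcal T_i\to[0,\infty)$ and $h:\mathbb R\to[0,\infty)$ satisfy $a(C)\,(v-G(C))\le h(v)$ for all $C\in\mathcal T_i$ and $v\in\mathbb R$. Then, for $B\sim\mu_i$,*
$$\mathbb E\big[a(B)\,(G(B)-V(B))\big]\le\mathbb E\,h(V(B)).$$

The agent's utility function does not appear in this inequality. Taking $a\equiv1$ and $h(v)=(v-g(\emptyset))_+$ gives
$$\mathbb E\,V(B)\ \ge\ \tfrac12\,\mathbb E\,G(B)+\tfrac12\,g(\emptyset).\tag{3}$$
So, in the dual, a strategic agent is worth at least as much as a fully revealing agent who is present half of the time. Since $g$ is arbitrary, it can represent all the other agents and the constraint.

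### 5.2 A Bulow-Klemperer-style result

In the *duplicated instance*, each agent $i$ has a twin $i'$. The twin's type $A_i'$ is an independent draw from $\mu_i$, and his utility function $y_i'$ is known but arbitrary. The principal selects $S\in\mathcal F$ and obtains each bundle $S_i$ entirely from one of the two twins. The other twin receives nothing. Thus the duplicates do not relax the constraint.

**Theorem 5.6.** *For every instance, some BIC mechanism for the duplicated instance earns at least the first best $\mathrm{OPT}$ of the original instance.*

No assumption on $x$ or $\mathcal F$ is needed. The number of recruits is optimal: by Theorem 5.2 with $\varepsilon<1/(3n)$, a market of $2n-1$ identical agents can fall short of the first best of $n$. Unlike the auction of Bulow and Klemperer, our mechanism uses the prior, but it competes with the first best.

The proof replaces (3) by the following inequality.

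**Lemma 5.7.** *Let $V$ and $V'$ be defined by (2) from the same $g$, using corrections for agent $i$ and for his twin. For independent $B,B'\sim\mu_i$,*
$$\mathbb E\max\{V(B),V'(B')\}\ge\mathbb E\,G(B).$$

### 5.3 Prior-independent mechanism

For matroids, all agents can be compensated at once. This gives an explicit mechanism that needs no prior.

**Theorem 5.8.** *Let $\mathcal F$ be a matroid and let $x$ be additive. There is a prior-independent mechanism in which truthful reporting is a dominant strategy, in expectation over the mechanism's lottery, and which earns at least $f(A)/2$ on every profile.*

The factor is tight, because the one-agent instance of Theorem 5.2 is a matroid of rank one.

## 6 Unknown utilities

We now allow the functions $y_i$ to be private, and we work under proposal examination.

**Assumption 6.1.**

- The set $A_i$ consists of $k_i$ independent draws. Each draw yields at most one solution, and different draws have disjoint supports.
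- Every single solution is feasible, and $y_i(R)>0$ for nonempty $R$.
- The function $y_i$ may be correlated with $A_i$, but the pairs $(A_i,y_i)$ are independent across agents.

### 6.1 Bayesian mechanism

**Definition 6.2 (Sequential menu mechanism).** The agents are approached in order. Let $P$ be the set of solutions submitted so far. Agent $i$ is shown a *menu* $\mathcal M_i(P)$, a family of nonempty subsets of $\Omega_i$. He either submits a member of the menu contained in $A_i$ or passes. At the end, the principal selects the best feasible subset of the submitted solutions.

An agent *participates* if he passes only when he holds no member of the menu. Passing gives him zero, so participation never hurts him.

To make the incentive strict, define the *participation lottery*: choose a uniformly random agent and select one of his submitted solutions, if he has any. The *$\varepsilon$-perturbed* mechanism replaces the final selection by this lottery with probability $\varepsilon$.

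**Theorem 6.3.** *Consider a subadditive instance satisfying Assumption 6.1. There is a deterministic sequential menu mechanism, depending only on $f$ and the distributions $\mu_i$, that earns at least $\mathrm{OPT}/5$ whenever the agents participate. For $\varepsilon\in(0,1)$, its $\varepsilon$-perturbation earns at least $(1-\varepsilon)\mathrm{OPT}/5$ in every Bayesian Nash equilibrium.*

The menus are chosen by backward induction against the worst submissions. Call $G:2^{\Omega_i}\to\mathbb R$ a *gain function* if it is monotone and $G(\emptyset)=0$. Its *delegation value* is
$$D(G)=\max_{\mathcal M}\ \mathbb E\,\min\{G(R):R\in\mathcal M,\ R\subseteq A_i\},$$
where the maximum is over menus and an empty minimum is zero.

The gain functions that arise in the induction need not be subadditive, so $D(G)$ can be far below $\mathbb E\,G(A_i)$. We use the following substitute.

**Lemma 6.4.** *For any five gain functions $G_1,\dots,G_5$, there is a randomized partition of $A_i$ into possibly empty parts $R^1,\dots,R^5$ such that $\mathbb E\,G_r(R^r)\le D(G_r)$ for every $r$.*

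The partition comes from a stopping argument in the style of Hoffmann-Jørgensen (1974). Covering the optimum by coupled copies of an algorithm is in the spirit of Correa and Cristi (2023).

### 6.2 Prior-independent mechanism

Suppose that the agents know the distributions and the principal does not, as in the incomplete information setting of Hajiaghayi, Rezaei and Shin. She can then delegate the design of the menus. The idea of obtaining the prior from the participants appears in auction theory (Caillaud and Robert, 2005).

**Theorem 6.5.** *In the setting of Theorem 6.3, suppose that $n\ge2$, that every $A_i$ is nonempty, and that the principal knows a bound $L>0$ on $f$. For every $\varepsilon\in(0,1)$, there is a prior-independent mechanism that does not use the agents' utilities and earns at least $(1-\varepsilon)\mathrm{OPT}/10$ in every perfect Bayesian equilibrium. If $x$ is additive and $\mathcal F$ is downward-closed, it earns at least $(1-\varepsilon)(1-1/n)\mathrm{OPT}/5$.*

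## 7 Conclusion

With known utilities, the worst-case loss from delegation is the same for many agents and arbitrary downward-closed constraints as for one agent and one choice. Doubling the agents recovers that loss completely.

Theorems 5.1 and 5.6 concern the truthful equilibrium. Their mechanisms solve linear programs that may be exponentially large, and the backward induction in Theorem 6.3 may also take exponential time. Efficient versions remain open. So do the optimal constant for unknown utilities and the existence of a dominant-strategy mechanism with a constant guarantee for all downward-closed constraints.

## Appendix A Proofs

### A.1 Proof of Lemma 5.4

The optimal BIC mechanism solves a finite linear program. Its variables give, for each type profile, a distribution over the feasible subsets of $A$. Its objective is $\mathbb E\,x(S)$, and its remaining constraints are the inequalities (1). The program is bounded, and it is feasible because the principal can always select $\emptyset$.

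Attach a multiplier $\lambda_i(B,C)\ge0$ to inequality (1) for agent $i$. Define
$$w_i(B,R)=\frac{y_i(R)}{\mu_i(B)}\Big(\sum_{C\in\mathcal T_i}\lambda_i(B,C)-\sum_{C\in\mathcal T_i:\ C\supseteq R}\lambda_i(C,B)\Big).$$
For any rule $\ell$, collecting the coefficient of each $\ell(B,R)$ gives
$$\sum_{B,C}\lambda_i(B,C)\Big[\sum_{R\subseteq B}\ell(B,R)y_i(R)-\sum_{R\subseteq B\cap C}\ell(C,R)y_i(R)\Big]=\mathbb E_{B\sim\mu_i}\sum_{R\subseteq B}\ell(B,R)\,w_i(B,R).$$
The left side is nonnegative when $\ell$ is truthful, and $w_i(B,\emptyset)=0$. Hence $w_i$ is a correction.

By the same identity, the Lagrangian equals $\mathbb E[x(S)+\sum_iw_i(A_i,S_i)]$. It is maximized separately on each profile. Strong duality provides multipliers for which this maximum equals the value of the program. ∎

### A.2 Proof of Lemma 5.5

Write $y=y_i$. For each type $B$, fix $R_B\subseteq B$ with $g(R_B)=G(B)$. Let
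$$U(B)=\max\{a(C)\,y(R_C):C\in\mathcal T_i,\ R_C\subseteq B\},$$
and let $\pi(B)$ be a maximizing $C$. The choice $C=B$ is allowed, so $U(B)\ge a(B)y(R_B)$. Define
$$c(B)=\frac{U(B)-a(B)\,y(R_B)}{y(R_{\pi(B)})}$$
if $U(B)>0$, and $c(B)=0$ otherwise. Then $0\le c(B)\le a(\pi(B))$.

Let $\ell$ be the rule that, on report $B$, puts weight $a(B)$ on $R_B$ and an additional weight $c(B)$ on $R_{\pi(B)}$. Truthful reporting gives type $B$ exactly $U(B)$. Suppose that he reports $C$ instead.

- If $R_{\pi(C)}\subseteq B$, he gets at most $U(C)=a(\pi(C))\,y(R_{\pi(C)})$, which is at most $U(B)$.
- Otherwise he gets $a(C)y(R_C)$ if $R_C\subseteq B$, and zero if not. Again this is at most $U(B)$.

So $\ell$ is truthful. By (2), $w(B,R)\le V(B)-g(R)$ whenever $R\subseteq B$ and $g(R)$ is finite. Since $w$ is a correction,
$$0\le\mathbb E\big[a(B)w(B,R_B)+c(B)w(B,R_{\pi(B)})\big]\le\mathbb E\big[a(B)(V(B)-G(B))+c(B)(V(B)-G(\pi(B)))\big].$$
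Finally,
$$c(B)\,\big(V(B)-G(\pi(B))\big)\le a(\pi(B))\,\big(V(B)-G(\pi(B))\big)_+\le h(V(B)).$$
Rearranging proves the lemma. ∎

### A.3 Proof of Theorem 5.1

Take the corrections from Lemma 5.4. For $0\le j\le n$, define
$$H_j=\max\Big\{x(S)+\sum_{i\le j}w_i(A_i,S_i)\ :\ S\in\mathcal F,\ S\subseteq A,\ S_i=\emptyset\text{ for all }i>j\text{ with }i\notin T\Big\}.$$
Then $H_0=f(A_T)$, and $\mathbb E H_n$ is the value of the optimal BIC mechanism. It suffices to prove $\mathbb E H_j\ge\mathbb E H_{j-1}$ for each $j\ge1$.

Condition on $A_{-j}$ and $T\setminus\{j\}$. For $R\subseteq\Omega_j$, let $g(R)$ be the maximum of $x(S)+\sum_{i<j}w_i(A_i,S_i)$ over all $S\in\mathcal F$ such that

- $S_j=R$;
- $S_i\subseteq A_i$ for all $i\ne j$;
- $S_i=\emptyset$ for all $i>j$ with $i\notin T$.

Put $g(R)=-\infty$ if there is no such $S$. The function $g$ is fixed by the conditioning, and $g(\emptyset)$ is finite because $\emptyset\in\mathcal F$.

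In the notation (2) with $w=w_j$, we have $H_j=V(A_j)$. Also, $H_{j-1}=G(A_j)$ if $j\in T$, and $H_{j-1}=g(\emptyset)$ otherwise. Under the conditioning, $A_j$ still has law $\mu_j$, and the event $j\in T$ is an independent fair coin. Hence (3) says that the conditional expectation of $H_j$ is at least that of $H_{j-1}$. This proves the first claim.

In a subadditive instance, $f(A_T)+f(A_{[n]\setminus T})\ge f(A)$. The two terms on the left have the same expectation, which proves the second claim. ∎

### A.4 Proof of Theorem 5.2

We replicate the familiar safe-versus-risky example for a single choice. Fix $0<p<1/N$. Each agent always has a *safe* solution, worth $1$ to the principal and $1$ to him. With probability $p$ he also has a *risky* solution, worth $1/p$ to the principal and $p$ to him. A set is feasible if it contains only safe solutions or consists of a single risky solution.

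With $n\le N$ agents, the first best is
$$n(1-p)^n+\frac{1-(1-p)^n}{p},$$
which tends to $2n$ as $p\to0$.

Now fix a mechanism with $m$ agents and an equilibrium. Let $s_i$ be the probability that agent $i$'s safe solution is adopted, given that he has no risky one. Given that he has both, let $s_i'$ and $r_i$ be the probabilities that his safe and his risky solution are adopted.

An agent with both solutions can imitate the other type, so $s_i'+p\,r_i\ge s_i$. Feasibility gives $s_i'+r_i\le1$. Therefore $r_i\le(1-s_i)/(1-p)$. The principal's expected utility from agent $i$ is
$$(1-p)s_i+p\,s_i'+r_i\ \le\ s_i+p+\frac{1-s_i}{1-p}\ \le\ p+\frac1{1-p}.$$
Both claims follow for small enough $p$. ∎

### A.5 Proof of Lemma 5.7

Let $F$ and $F'$ be the distribution functions of $V(B)$ and $V'(B')$, and let $g_0=g(\emptyset)$. Both vanish below $g_0$ and are eventually equal to one. We first show that
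$$\mathbb E\,G(B)\le g_0+\int_{g_0}^\infty\big(1-F(u)^2\big)\,du.\tag{4}$$

Define
$$h(v)=\int_{-\infty}^vF(u)^2\,du,\qquad k(v)=\int_v^\infty(1-F(u))^2\,du,\qquad a(C)=\inf_{v>G(C)}\frac{h(v)}{v-G(C)}.$$
The pair $(a,h)$ satisfies the hypothesis of Lemma 5.5. Also $a(C)\le1$, because $h(v)/v\to1$ as $v\to\infty$.

We claim that every type $B$ satisfies
$$(1-a(B))\,(G(B)-V(B))\le k(V(B)).\tag{5}$$
Abbreviate $G=G(B)$ and $V=V(B)$. If $G\le V$, the left side is nonpositive. Otherwise, take any $v>G$. The Cauchy–Schwarz inequality gives, for every $u$,
$$\frac{(1-F(u))^2}{G-V}+\frac{F(u)^2}{v-G}\ \ge\ \frac1{v-V}.$$
Integrating over $u\in[V,v]$ yields
$$\frac{k(V)}{G-V}+\frac{h(v)}{v-G}\ge1.$$
Taking the infimum over $v$ proves (5).

Add the expectation of (5) to the inequality of Lemma 5.5. By Fubini's theorem,
$$\mathbb E[G(B)-V(B)]\le\mathbb E\,h(V(B))+\mathbb E\,k(V(B))=\int\big[F^2(1-F)+(1-F)^2F\big]=\int F(1-F).$$
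Since $\mathbb E\,V(B)=g_0+\int_{g_0}^\infty(1-F)$, this proves (4).

The same argument proves (4) with $F'$ in place of $F$. Using $FF'\le(F^2+F'^2)/2$, we conclude that
$$\mathbb E\max\{V(B),V'(B')\}=g_0+\int_{g_0}^\infty(1-FF')\ \ge\ \mathbb E\,G(B).\qquad∎$$

### A.6 Proof of Theorem 5.6

After labeling each solution by its provider, the duplicated instance is an instance of our model with $2n$ agents. Lemma 5.4 therefore gives corrections $w_i$ and $w_i'$.

For $R\subseteq\Omega_i$, let $W_i(R)$ be the larger of $w_i(A_i,R)$ and $w_i'(A_i',R)$. Here a term counts as $-\infty$ if that twin does not hold $R$. Define
$$H_j=\max\Big\{x(S)+\sum_{i\le j}W_i(S_i)\ :\ S\in\mathcal F,\ S_i\subseteq A_i\text{ for all }i>j\Big\}.$$
Then $H_0=f(A)$. The twin who does not provide $S_i$ has correction zero, so $\mathbb E H_n$ is the value of the optimal BIC mechanism for the duplicated instance.

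Condition on all types except $A_j$ and $A_j'$. Let $g(R)$ be the maximum of $x(S)+\sum_{i<j}W_i(S_i)$ over $S\in\mathcal F$ with $S_j=R$ and $S_i\subseteq A_i$ for $i>j$. As before, an empty maximum is $-\infty$, and $g(\emptyset)$ is finite. Then
$$H_{j-1}=G(A_j),\qquad H_j=\max\{V(A_j),V'(A_j')\}.$$
Lemma 5.7 gives $\mathbb E H_j\ge\mathbb E H_{j-1}$. Hence $\mathbb E H_n\ge\mathrm{OPT}$. ∎

### A.7 Proof of Theorem 5.8

Order $\Omega$ by decreasing $x$, with ties broken in a fixed way. Let $\mathrm{Gr}(P)$ be the greedy basis of $P$. It consists of the elements of $P$ that are not spanned by earlier elements of $P$, and its value is $f(P)$.

Let the reports be $B_i\subseteq\Omega_i$, with union $B$, and write $B_{-i}=B\setminus B_i$. Call $R\subseteq\Omega_i$ *admissible* for agent $i$ if $R\subseteq\mathrm{Gr}(B_{-i}\cup R)$. This notion does not depend on $B_i$. In rank one, it is the eligibility test in the Myerson-type mechanisms of Bechtel and Dughmi (2024).

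Let $S^*=\mathrm{Gr}(B)$. The bundle $S_i^*$ is admissible, since removing other elements cannot make one of its elements spanned. Let $R_i$ maximize $y_i$ among the admissible subsets of $B_i$. The mechanism is as follows.

- With probability $1/2$, select $S^*$.
- Otherwise, select each $R_i$ independently with probability $1-y_i(S_i^*)/y_i(R_i)$. This probability is taken to be zero if $y_i(R_i)=0$.

**Feasibility.** Suppose that $\bigcup_iR_i$ contains a circuit, and let its last element $\omega$ lie in $R_i$. Then $\omega$ is spanned by earlier elements of $B_{-i}\cup R_i$. This contradicts the admissibility of $R_i$.

**Incentives.** Fix the reports of the other agents. Let $Y$ be the maximum of $y_i$ over the admissible subsets of the true type $A_i$. Truthful reporting gives exactly $Y/2$.

Now consider any report. If the resulting $R_i$ is contained in $A_i$, the agent gets at most $y_i(R_i)/2\le Y/2$. Otherwise he gets $y_i(S_i^*)/2\le Y/2$ if $S_i^*\subseteq A_i$, and zero if not. So truthful reporting is dominant.

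Under truthful reports, the first branch alone earns $f(A)/2$. ∎

### A.8 Proof of Lemma 6.4

We write $A$ for $A_i$ and $k$ for $k_i$. Let $A_{<j}$, $A_{\le j}$ and $A_{>j}$ be the solutions from the indicated draws.

**Two bounds.** The following standard consequences of threshold menus are also the starting point of Abdi et al. (2026b). Let $G$ be a gain function and let $D=D(G)$. The menu $\{R:G(R)>s\}$ shows that
$$\mathbb P[G(A)>s]\le D/s\qquad(s>0).\tag{6}$$

Next, let $Z_j$ be the value of $G$ on draw $j$ alone, and let $M=\max_jZ_j$. We claim that if $D>0$, then
$$\mathbb E(M-D)_+\le D.\tag{7}$$
Consider the menu of singletons with gain above $D$, and let $q=\mathbb P[M>D]$. We have $q<1$, since otherwise this menu would earn more than $D$. When draw $j$ is the only one above $D$, the menu earns $Z_j$. By independence,
$$D\ \ge\ qD+(1-q)\sum_j\mathbb E(Z_j-D)_+\ \ge\ qD+(1-q)\,\mathbb E(M-D)_+.$$
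This proves (7).

**The partition.** If $D(G_r)=0$ for some $r$, then $G_r(A)=0$ almost surely by (6), and we put all of $A$ in $R^r$. Otherwise, rescale so that $D(G_r)=1$ for every $r$.

Choose distinct indices $a,b,c\in[5]$ uniformly at random, independently of $A$, and condition on them. Let $e$ be Euler's number. For $s\ge e$, let $\tau(s)$ be the first $j$ with $G_a(A_{\le j})>s$. If there is no such $j$, put $\tau(s)=k+1$.

Call $s$ *good* if $G_b(A_{>\tau(s)})\le s$. The step function $\tau$ is nondecreasing and right-continuous, and all large $s$ are good. Hence the good values form an interval $[\sigma,\infty)$ with $\sigma\ge e$.

Let $R^a=A_{<\tau(\sigma)}$ and $R^b=A_{>\tau(\sigma)}$. Let $R^c$ consist of the solution from draw $\tau(\sigma)$, if there is one. The other two parts are empty.

**The expected gains.** The event $\tau(s)=j$ depends only on the first $j$ draws. So (6) and monotonicity give, for $s\ge e$ and $u>0$,
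$$\mathbb P[G_b(A_{>\tau(s)})>u]=\sum_{j\le k}\mathbb P[\tau(s)=j]\,\mathbb P[G_b(A_{>j})>u]\le\frac1s\min\Big\{1,\frac1u\Big\}.\tag{8}$$
In particular, $\mathbb P[\sigma>s]\le s^{-2}$ for $s\ge e$.

Since $G_a(R^a)\le\min\{G_a(A),\sigma\}$, inequality (6) gives
$$\mathbb E\,G_a(R^a)\le\int_0^e\min\{1,1/u\}\,du+\int_e^\infty u^{-2}\,du=2+\frac1e.$$
Since $G_b(R^b)\le\min\{G_b(A_{>\tau(e)}),\sigma\}$, inequality (8) gives
$$\mathbb E\,G_b(R^b)\le\frac1e\int_0^e\min\{1,1/u\}\,du+\int_e^\infty u^{-2}\,du=\frac3e.$$
The part $R^c$ has at most one element, and it is empty unless $G_a(A)>e$. So (6) and (7) give
$$\mathbb E\,G_c(R^c)\le\mathbb P[G_a(A)>e]+\mathbb E\big(G_c(R^c)-1\big)_+\le\frac1e+1.$$

Each index $r$ plays each of the three roles with probability $1/5$. Therefore
$$\mathbb E\,G_r(R^r)\le\frac{3+5/e}{5}<1.\qquad∎$$

### A.9 Proof of Theorem 6.3

**The menus.** Set $\Phi_n=f$. For $i=n,\dots,1$ and $P\subseteq\Omega_1\cup\dots\cup\Omega_{i-1}$, define
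$$G_{i,P}(R)=\Phi_i(P\cup R)-\Phi_i(P),\qquad\Phi_{i-1}(P)=\Phi_i(P)+D(G_{i,P}).$$
Let $\mathcal M_i(P)$ be a menu attaining $D(G_{i,P})$.

We check by backward induction that each $\Phi_i$ is monotone, so that $G_{i,P}$ is a gain function. This is clear for $\Phi_n$. The value $\Phi_{i-1}(P)$ is the maximum over menus $\mathcal M$ of
$$\mathbb E\min\{\Phi_i(P\cup R):R\in\mathcal M,\ R\subseteq A_i\},$$
where an empty minimum is now read as $\Phi_i(P)$. For each fixed $\mathcal M$, this expression is monotone in $P$. Hence so is the maximum.

**The mechanism earns at least $\Phi_0(\emptyset)$.** Let $P_i$ be the set submitted by the first $i$ agents. The type $A_i$ is independent of the earlier play. If agent $i$ participates, then whichever menu members he chooses,
$$\mathbb E[\Phi_i(P_i)\mid P_{i-1}]\ge\Phi_i(P_{i-1})+D(G_{i,P_{i-1}})=\Phi_{i-1}(P_{i-1}).$$
Hence $\mathbb E f(P_n)\ge\Phi_0(\emptyset)$.

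**Comparison with the first best.** We build five sequences of sets, starting from $P_0^1=\dots=P_0^5=\emptyset$. At step $i$, condition on the past and apply Lemma 6.4 to the five gain functions $G_{i,P^r_{i-1}}$. Put $P_i^r=P_{i-1}^r\cup R^r$.

The lemma gives $\mathbb E\,\Phi_i(P_i^r)\le\mathbb E\,\Phi_{i-1}(P_{i-1}^r)$. Thus $\mathbb E f(P_n^r)\le\Phi_0(\emptyset)$ for every $r$. The five final sets partition $A$, so subadditivity yields
$$\mathrm{OPT}\le\sum_{r=1}^5\mathbb E f(P_n^r)\le5\,\Phi_0(\emptyset).$$

**Equilibria.** In the perturbed mechanism, passing gives zero. Any submission gives positive expected utility, whatever the other agents do. So in every Bayesian Nash equilibrium the agents participate with probability one. The principal then earns at least $(1-\varepsilon)\Phi_0(\emptyset)$. ∎

### A.10 Proof of Theorem 6.5

The principal chooses a uniformly random agent $d$. He submits one solution $\omega\in A_d$ and announces a sequential menu mechanism for the other agents. The principal collects their submissions according to these menus. Let $v$ be the value of $f$ on those submissions. She then proceeds as follows.

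- With probability $\varepsilon/2$, she runs the participation lottery among the agents other than $d$.
- With probability $\varepsilon v/(2L)$, she selects $\{\omega\}$.
- With the remaining probability, which is at least $1-\varepsilon$, she selects a feasible set of value $v$.

After any announcement and under any beliefs, the other agents strictly prefer submitting to passing. In a perfect Bayesian equilibrium they therefore participate, both on and off the equilibrium path.

The expected utility of agent $d$ is $y_d(\{\omega\})\,\varepsilon\,\mathbb E[v]/(2L)$, where the expectation is conditional on his move. Let $\omega^*$ be his favorite single solution. He could submit $\omega^*$ and announce the mechanism of Theorem 6.3 for the other agents. Their types are independent of his, so this gives $\mathbb E[v]\ge\mathbb E f(A_{-d})/5$. Since $0<y_d(\{\omega\})\le y_d(\{\omega^*\})$, every optimal move of his satisfies the same bound.

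The principal thus earns at least
$$\frac{1-\varepsilon}{5}\cdot\frac1n\sum_{d=1}^n\mathbb E f(A_{-d}).$$
For distinct $d$ and $d'$, subadditivity gives $f(A_{-d})+f(A_{-d'})\ge f(A)$. Hence the average over $d$ is at least $\mathrm{OPT}/2$.

If $x$ is additive and $\mathcal F$ is downward-closed, remove agent $d$'s bundle from an optimal set. Averaging over $d$ shows that the average is at least $(1-1/n)\mathrm{OPT}$. ∎
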